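\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}

\title[Surface Tensions and Distances to Hyperplanes]{Surface Tensions and Distances to Hyperplanes in Periodic Media: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Choksi, Fonseca, Lin and Venkatraman bounded the effective surface tension of a periodic Allen--Cahn energy in terms of the signed Riemannian distance to a hyperplane, and showed that this distance is asymptotically linear in periodic and almost periodic media. We give short proofs of these results, with explicit constants. The bounds follow from Young's inequality and one cutoff function. The asymptotic linearity follows by comparing the smallest and the largest cost of crossing a slab. No partial differential equation has to be solved, and no regularity theory or Fourier analysis is needed.

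\section{Introduction}

\subsection{The Setting and the Main Results}
Let $N\ge2$ and $W(u):=(1-u^2)^2$. We consider the energy
\[
E(u;A):=\int_A e(u)\,dy,\qquad e(u):=a(y)W(u)+\tfrac12|\nabla u|^2 ,
\]
under the following hypotheses on the coefficient $a:\RR^N\to\RR$.
\begin{itemize}
\item[(H1)] $a$ is continuous, and $\theta\le a\le\Theta$ for constants $0<\theta<\Theta$.
\item[(H2)] $a$ is $\mathbb Z^N$-periodic.
\end{itemize}
For $\nu\in\Sph$ we use this notation.
\begin{itemize}
\item \underline{Planes and cubes:} $\Sigma_\nu:=\{y\cdot\nu=0\}$, and $Q_\nu$ is an open unit cube with center $0$ and two faces parallel to $\Sigma_\nu$.
\item \underline{Boundary data:} $u_\nu$ equals $1$ on $\{y\cdot\nu>0\}$ and $-1$ elsewhere. We set $g_\nu:=\rho*u_\nu$, where $\rho\in C_c^\infty(B(0,1))$ is nonnegative with integral $1$.
\item \underline{Cell problems:} for Lipschitz $f$ and $T>0$,
\[
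I_T(f):=\inf\{E(u;TQ_\nu):u-f\in H^1_0(TQ_\nu)\}.
\]
\end{itemize}
The effective surface tension was introduced by Cristoferi, Fonseca, Hagerty and Popovici \cite{CFHP} as
\begin{equation}\label{e.sigma}
\sigma(\nu):=\lim_{T\to\infty}T^{1-N}I_T(g_\nu).
\end{equation}
They showed that under (H1)--(H2) this limit exists, and that it is the surface energy density in the $\Gamma$-limit of the rescaled energies. We take from their work only the fact that $\sigma$ is well defined.

The \emph{length} of a Lipschitz curve $\gamma$ will mean $\int\sqrt{a(\gamma)}\,|\dot\gamma|$. Let $d(x,y)$ be the infimum of the lengths of curves from $x$ to $y$, and put
\[
h_\nu(y):=\operatorname{sign}(y\cdot\nu)\inf_{z\in\Sigma_\nu}d(y,z),\qquad
q(z):=\tanh(\sqrt2 z),\qquad p_\nu:=q\circ h_\nu .
\]
Choksi, Fonseca, Lin and Venkatraman \cite{CFLV} compare $\sigma(\nu)$ with
\[
\ul(\nu):=\liminf_{T\to\infty}\frac{E(p_\nu;TQ_\nu)}{T^{N-1}},\qquad
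\ol(\nu):=\limsup_{T\to\infty}\frac{E(p_\nu;TQ_\nu)}{T^{N-1}}.
\]
Their Theorem 1.2 (we follow the arXiv numbering) states that $\ol-\lambda_0\le\sigma\le\ul$ for some function $\lambda_0:\Sph\to[0,\Lambda_0]$ and a universal constant $\Lambda_0$. The function that their proof produces is
\begin{equation}\label{e.lambda0}
\lambda_0(\nu):=\limsup_{T\to\infty}\frac1{T^{N-1}}\left|\int_{TQ_\nu}\nabla h_\nu\cdot\nabla\big(\phi(p_\nu)-\phi(u_T)\big)\,dy\right|,
\end{equation}
where $u_T$ is a minimizer for $I_T(p_\nu)$ and $\phi(z):=\int_0^z\sqrt{2W(s)}\,ds$. We prove the theorem twice: with an explicit constant as the error term, and with this particular error term. Write $\sigma_0:=\phi(1)-\phi(-1)=4\sqrt2/3$.

\begin{theorem}\label{t.sigma}
Assume \textup{(H1)--(H2)}, and let $\nu\in\Sph$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{e.chain}
\sigma_0\sqrt\theta\le\sigma(\nu)\le\ul(\nu)\le\ol(\nu)\le\sigma_0\frac{\Theta}{\sqrt\theta}.
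\end{equation}
In particular,
\[
\ol(\nu)-\Lambda_0\le\sigma(\nu)\le\ul(\nu),\qquad\text{where }\Lambda_0:=\sigma_0\frac{\Theta-\theta}{\sqrt\theta}.
\]
\item[(ii)] For any choice of the minimizers $u_T$, the error term \eqref{e.lambda0} satisfies
\[
\ol(\nu)-\lambda_0(\nu)\le\sigma(\nu)\qquad\text{and}\qquad 0\le\lambda_0(\nu)\le2\sigma_0\frac{\Theta}{\sqrt\theta}.
\]
\end{enumerate}
\end{theorem}

The constants depend on $\theta$ and $\Theta$ only. The constant computed in \cite[Section 4]{CFLV} also depends on $\theta$ and $\Theta$, and Remark \ref{r.sharp} shows that no absolute constant can work.

The second result describes $h_\nu$ far from the plane. A vector $z$ is an \emph{$\eta$-almost period} of $a$ if $\sup|a(\cdot+z)-a|\le\eta$. We call a pair $(\eta,R)$ \emph{admissible} if every closed Euclidean ball of radius $R$ contains an $\eta$-almost period. Thus $a$ is \emph{Bohr almost periodic} precisely when each $\eta>0$ belongs to an admissible pair.\footnote{In \cite{CFLV} the equivalent definition by uniform precompactness of the translates is also allowed. If $a(\cdot+z_1),\dots,a(\cdot+z_k)$ is an $\eta$-net for the translates, then for each $x$ some $x-z_i$ is an $\eta$-almost period, so $(\eta,\max_i|z_i|)$ is admissible.} Under (H2), the pair $(0,\sqrt N/2)$ is admissible.

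\begin{theorem}\label{t.dist}
Assume \textup{(H1)}, and let $a$ be periodic or, more generally, Bohr almost periodic. For each $\nu\in\Sph$ there is a unique number $c(\nu)$ such that
\begin{equation}\label{e.limit}
\lim_{T\to\infty}\ \sup_{x\in K}\left|\frac{h_\nu(Tx)}{T}-c(\nu)\,x\cdot\nu\right|=0\quad\text{for every compact }K\subset\RR^N .
\end{equation}
It satisfies $c(\nu)=c(-\nu)\in[\sqrt\theta,\sqrt\Theta]$. Moreover, for every admissible pair $(\eta,R)$,
\begin{equation}\label{e.rate}
|h_\nu(y)-c(\nu)\,y\cdot\nu|\le\sqrt\Theta\Big(\frac{\eta}{2\theta}|y\cdot\nu|+2R\Big)\quad\text{for all }y\in\RR^N.
\end{equation}
In particular, under \textup{(H2)} the left side of \eqref{e.rate} is at most $\sqrt{N\Theta}$.
\end{theorem}

This contains Theorems 1.4 and 1.5 of \cite{CFLV}, and adds an error estimate that is uniform in $\nu$.

\subsection{Motivation from the Homogeneous Problem}
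When $a$ is constant, $h_\nu(y)=\sqrt a\,y\cdot\nu$, and $p_\nu$ is the optimal transition of Modica and Mortola \cite{MM}. Then $\sigma=\ul=\ol=\sigma_0\sqrt a$. For general $a$, both $\sigma$ and $\ol$ can be compared directly with one-dimensional integrals of this kind. Such a comparison bounds their difference without any information on the shape of the minimizers.

In the homogeneous medium, the cost of crossing a slab of width $t$ does not depend on the starting point, and is therefore additive in $t$. For general $a$, the smallest crossing cost is superadditive and the largest is subadditive. Almost periodicity makes them agree up to $o(t)$, so both are asymptotically linear.

\subsection{Outline of the Proofs and Earlier Work}
In \cite{CFLV}, the boundary data are changed by De Giorgi slicing. The error term is then bounded through exponential decay of $u_T$ and $\nabla u_T$. That decay rests on a $BV$ compactness argument, a theorem of Caffarelli and C\'ordoba \cite{CC}, maximum principles and elliptic estimates. We use none of these. The two boundary data are exponentially close away from $\Sigma_\nu$, so a standard cutoff in a layer of width one joins them (Appendix \ref{s.app}). Young's inequality then controls the term containing $u_T$ by the energy of $u_T$, which minimality bounds (Section \ref{s.bounds}). The competitor $p_\nu$ and the idea of pairing $\nabla\phi(u)$ with $\nabla h_\nu$ are from \cite{CFLV}. The lower bound for $\sigma$ is the inequality of \cite{MM}.

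The proof of \eqref{e.limit} in \cite{CFLV} finds subsequential limits by polynomial approximation and Bohr--Fourier analysis. It then identifies them using correctors and a comparison principle. Other routes are known. In the periodic case, one can apply the perturbed test function method to the correctors of \cite{LPV}, as noted in \cite{CFLV}. One can also homogenize the point-to-point distance first and then minimize over the plane. A bounded error follows in this way from Burago's theorem \cite{Bu}, which rests on a topological lemma on cutting curves; see \cite{CS} for a quantitative version. Almost periodic Hamilton--Jacobi equations were homogenized by Ishii \cite{Ishii}, with rates in \cite{ACS}. The distance to a plane in random media is studied in \cite{AC,FS}.

What we add is a direct proof, consisting of the two short lemmas in Section \ref{s.dist}. It treats periodic and almost periodic media, and all directions, at once. Its ideas have clear precedents. Trapping a linear function between a smallest and a largest displacement is the classical argument for Poincar\'e's rotation number; see \cite[Chapter 11]{KH}. Approximate superadditivity of passage times to planes was used by Alexander \cite{Al} in first-passage percolation, and for Hamilton--Jacobi equations in \cite{ACS,AC15}. Curves are translated by almost periods parallel to $\Sigma_\nu$ in \cite[Section 5]{CFLV}. Here we allow almost periods in every direction, and let the plane move with the curve.

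\section{Elementary Properties of $h_\nu$ and $p_\nu$}

In this section only (H1) is assumed.

\subsection{The Signed Distance}
From $\sqrt\theta\,|x-y|\le d(x,y)\le\sqrt\Theta\,|x-y|$ we get
\begin{equation}\label{e.h}
\sqrt\theta\,|y\cdot\nu|\le|h_\nu(y)|\le\sqrt\Theta\,|y\cdot\nu| .
\end{equation}
By the triangle inequality, $h_\nu$ is $\sqrt\Theta$-Lipschitz on each closed half-space bounded by $\Sigma_\nu$, and hence on $\RR^N$. Clearly $h_{-\nu}=-h_\nu$.

The next fact is classical (see \cite{St}). Among the statements of the two theorems, only Theorem \ref{t.sigma}(ii) needs it.

\begin{lemma}\label{l.eik}
We have $|\nabla h_\nu|=\sqrt a$ almost everywhere.
\end{lemma}

\begin{proof}
By Rademacher's theorem and symmetry, it suffices to consider a point of differentiability $y$ with $y\cdot\nu>0$. Let $B$ be the closed Euclidean ball with center $y$ and radius $r<y\cdot\nu$. Then
\[
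r\min_B\sqrt a\le h_\nu(y)-\min_{\partial B}h_\nu\le r\max_B\sqrt a .
\]
The first inequality holds because every curve from $y$ to $\Sigma_\nu$ meets $\partial B$. The second follows by using radial segments. The middle term is $r|\nabla h_\nu(y)|+o(r)$. Divide by $r$ and let $r\to0$.
\end{proof}

\subsection{The Energy of the Competitor}
The function $q'=\sqrt2(1-q^2)=\sqrt{2W(q)}$ is even and decreases on $[0,\infty)$. Also $\int_\RR (q')^2=\int_\RR(\phi\circ q)'=\sigma_0$. By \eqref{e.h} and $|\nabla h_\nu|\le\sqrt\Theta$,
\begin{equation}\label{e.density}
e(p_\nu)=\tfrac12\big(a+|\nabla h_\nu|^2\big)\,q'(h_\nu)^2\le\Theta\,q'(\sqrt\theta\,y\cdot\nu)^2\quad\text{a.e.}
\end{equation}

We call a Lipschitz function $f:\RR^N\to[-1,1]$ a \emph{profile} if, for some $A,\kappa>0$,
\begin{equation}\label{e.profile}
|f-u_\nu|+|\nabla f|\le Ae^{-\kappa|y\cdot\nu|}\quad\text{a.e.}
\end{equation}
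The function $g_\nu$ is a profile, because it equals $u_\nu$ where $|y\cdot\nu|\ge1$. So is $p_\nu$, by \eqref{e.h} and the exponential decay of $1-q$ and $q'$ at $+\infty$.

\section{Bounds on the Surface Tension and on the Error Term}\label{s.bounds}

By Lemma \ref{l.bc} in the appendix, the cell formula may be computed with any profile as boundary datum. In particular,
\begin{equation}\label{e.newcell}
\sigma(\nu)=\lim_{T\to\infty}T^{1-N}I_T(p_\nu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.sigma}]
(i) Since $I_T(p_\nu)\le E(p_\nu;TQ_\nu)$, \eqref{e.newcell} gives $\sigma(\nu)\le\ul(\nu)$. Integrating \eqref{e.density} gives
\[
\ol(\nu)\le\Theta\int_\RR q'(\sqrt\theta\,t)^2\,dt=\sigma_0\frac{\Theta}{\sqrt\theta}.
\]
Now let $T>2$ and $u-g_\nu\in H^1_0(TQ_\nu)$. On almost every segment that crosses $TQ_\nu$ in the direction $\nu$, the function $u$ is absolutely continuous and runs from $-1$ to $1$. Young's inequality gives
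\[
e(u)\ge\sqrt{2\theta W(u)}\,|\partial_\nu u|\ge\sqrt\theta\,\partial_\nu\phi(u).
\]
Integrating along these segments yields $E(u;TQ_\nu)\ge\sigma_0\sqrt\theta\,T^{N-1}$. This proves \eqref{e.chain}, and $\Lambda_0$ is the difference between its two ends.

(ii) Minimizers $u_T$ exist by the direct method. By Lemma \ref{l.eik} and Young's inequality,
\[
|\nabla h_\nu\cdot\nabla\phi(u_T)|\le\sqrt{2aW(u_T)}\,|\nabla u_T|\le e(u_T).
\]
By Lemma \ref{l.eik} and \eqref{e.density},
\[
\nabla h_\nu\cdot\nabla\phi(p_\nu)=a\,q'(h_\nu)^2=e(p_\nu).
\]
Hence the integral $J_T$ in \eqref{e.lambda0} satisfies
\[
0\le E(p_\nu;TQ_\nu)-I_T(p_\nu)\le J_T\le E(p_\nu;TQ_\nu)+I_T(p_\nu).
\]
Divide by $T^{N-1}$, take the upper limit and use \eqref{e.newcell}. We obtain
\[
\ol(\nu)-\sigma(\nu)\le\lambda_0(\nu)\le\ol(\nu)+\sigma(\nu),
\]
and the right side is at most $2\sigma_0\Theta/\sqrt\theta$ by \eqref{e.chain}.
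\end{proof}

\begin{remark}\label{r.sharp}
The constant in (i) is optimal up to the factor $1+\sqrt{\Theta/\theta}$. To see this, take $\nu=e_N$ and $a(y)=n\,b(y_N)$ with $n$ large. Here $b$ is continuous and $1$-periodic, with $b(0)=\max b>\min b=b(1/2)>0$. Thus $\Theta=nb(0)$, $\theta=nb(1/2)$, and $h_\nu(y)=H(y_N)$ with $H(t):=\int_0^t\sqrt{nb}$. For fixed $s$, the profile $q(H(y_N)-H(s))$ has energy per unit area
\[
\int_\RR\sqrt{n\,b\big(H^{-1}(H(s)+z)\big)}\;q'(z)^2\,dz=\sqrt n\,\big(\sigma_0\sqrt{b(s)}+o(1)\big)\quad\text{as }n\to\infty,
\]
by dominated convergence. For $s=0$ this is $\ol(\nu)$. For $s=1/2$ it bounds $\sigma(\nu)$ from above, by Lemma \ref{l.bc}. Therefore
\[
\ol(\nu)-\sigma(\nu)\ge(\sigma_0-o(1))(\sqrt\Theta-\sqrt\theta),
\]
which tends to infinity with $n$.
\end{remark}

\section{The Proof of Theorem \ref{t.dist}}\label{s.dist}

Fix $\nu\in\Sph$. For $t>0$, define the cost of crossing a slab of width $t$ from the point $x$, and its extreme values, by
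\[
D_t(x):=\inf\{d(x,y):(x-y)\cdot\nu=t\},\qquad m(t):=\inf_{\RR^N}D_t,\qquad M(t):=\sup_{\RR^N}D_t .
\]
Then $\sqrt\theta\,t\le m(t)\le M(t)\le\sqrt\Theta\,t$. Set
\[
c(\nu):=\sup_{s>0}\frac{m(s)}{s}\in[\sqrt\theta,\sqrt\Theta].
\]
Since $d$ is symmetric, $m(s)=\inf\{d(x,y):|(x-y)\cdot\nu|=s\}$. Hence $c(\nu)=c(-\nu)$.

\begin{lemma}\label{l.trap}
For every $t>0$, we have $m(t)\le c(\nu)\,t\le M(t)$.
\end{lemma}

\begin{proof}
The first inequality holds by the definition of $c(\nu)$. For the second, fix $s,\delta>0$ and $k\in\mathbb N$. From any point there is a curve of length at most $M(t)+\delta$ whose endpoint has $\nu$-coordinate lower by $t$. Joining $k$ such curves gives a curve of length at most $k(M(t)+\delta)$ from the origin to the plane $\{y\cdot\nu=-kt\}$. Cut it at its first visits to the planes $\{y\cdot\nu=-js\}$, $1\le j\le\lfloor kt/s\rfloor$. This yields $\lfloor kt/s\rfloor$ consecutive arcs, each of length at least $m(s)$. Thus
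\[
\lfloor kt/s\rfloor\,m(s)\le k(M(t)+\delta).
\]
Divide by $k$, and let $k\to\infty$ and $\delta\to0$. We get $t\,m(s)/s\le M(t)$ for every $s>0$.
\end{proof}

\begin{lemma}\label{l.osc}
If $(\eta,R)$ is admissible, then for every $t>0$,
\[
M(t)-m(t)\le\sqrt\Theta\Big(\frac{\eta}{2\theta}\,t+2R\Big).
\]
\end{lemma}

\begin{proof}
Any $v\in\RR^N$ lies within Euclidean distance $R$ of an $\eta$-almost period $z$. Since $a(\cdot+z)\le(1+\eta/\theta)\,a$, translation by $z$ multiplies the length of a curve by at most $\sqrt{1+\eta/\theta}\le1+\eta/(2\theta)$. Therefore
\[
d(x+v,y+v)\le d(x+z,y+z)+2\sqrt\Theta R\le\Big(1+\frac\eta{2\theta}\Big)d(x,y)+2\sqrt\Theta R .
\]
Translating both points by $v$ preserves the constraint $(x-y)\cdot\nu=t$, so
\[
D_t(x+v)\le\Big(1+\frac\eta{2\theta}\Big)D_t(x)+2\sqrt\Theta R .
\]
Take the supremum over $v$ and then the infimum over $x$, and use $m(t)\le\sqrt\Theta\,t$.
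\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dist}]
Suppose that $t:=y\cdot\nu>0$. Then $h_\nu(y)=D_t(y)$ lies in $[m(t),M(t)]$. By Lemma \ref{l.trap}, so does $c(\nu)t$. Lemma \ref{l.osc} now gives \eqref{e.rate}. If $y\cdot\nu<0$, apply this to $-\nu$ and use $h_{-\nu}=-h_\nu$ and $c(-\nu)=c(\nu)$. If $y\cdot\nu=0$, the left side of \eqref{e.rate} vanishes.

By \eqref{e.rate}, for every $L>0$ and every admissible $(\eta,R)$,
\[
\sup_{|x\cdot\nu|\le L}\left|\frac{h_\nu(Tx)}{T}-c(\nu)\,x\cdot\nu\right|\le\sqrt\Theta\Big(\frac{\eta L}{2\theta}+\frac{2R}{T}\Big).
\]
Letting $T\to\infty$ and then $\eta\to0$ proves \eqref{e.limit}. Taking $K=\{\nu\}$ shows that $c(\nu)$ is unique. Under (H2), the choice $(\eta,R)=(0,\sqrt N/2)$ gives the bound $\sqrt{N\Theta}$.
\end{proof}

\begin{remark}
Under (H2), let $\|\xi\|_*:=\lim_{T\to\infty}d(0,T\xi)/T$ be the stable norm \cite{Bu}. It is suggested in \cite[Section 5]{CFLV} that $c(\nu)\,x\cdot\nu$ is the $\|\cdot\|_*$-distance from $x$ to $\Sigma_\nu$ when $x\cdot\nu>0$. Equivalently,
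\[
c(\nu)=\min\{\|\xi\|_*:\xi\cdot\nu=1\}.
\]
This follows from the two lemmas, which give $m(T)/T\to c(\nu)$ and $M(T)/T\to c(\nu)$. If $\xi\cdot\nu=1$, then $d(0,T\xi)\ge m(T)$, so $\|\xi\|_*\ge c(\nu)$. Conversely, choose $\xi_T$ with $\xi_T\cdot\nu=1$ and $d(0,-T\xi_T)\le M(T)+1$. The vectors $\xi_T$ are bounded for $T\ge1$, and $d$ is Lipschitz. Hence any limit point $\xi$ satisfies $\|\xi\|_*=\|-\xi\|_*\le c(\nu)$.
\end{remark}

\appendix
\section{Changing the Boundary Values with One Cutoff}\label{s.app}

\begin{lemma}\label{l.bc}
Assume \textup{(H1)}, and let $f$ and $g$ be profiles. There is a constant $C$, independent of $T$, such that
\begin{equation}\label{e.glue}
I_{T+2}(f)\le I_T(g)+CT^{N-2}\quad\text{for all }T\ge1 .
\end{equation}
Consequently, if \textup{(H2)} also holds, then $T^{1-N}I_T(f)\to\sigma(\nu)$ for every profile $f$.
\end{lemma}

\begin{proof}
Choose $A$ and $\kappa$ so that \eqref{e.profile} holds for both $f$ and $g$. Using the Euclidean distance, set
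\[
\chi:=\min\{1,\operatorname{dist}(\cdot,TQ_\nu)\},\qquad v:=(1-\chi)g+\chi f .
\]
Then $v=g$ on $\overline{TQ_\nu}$ and $v=f$ on $\partial((T+2)Q_\nu)$. Extending a competitor for $I_T(g)$ by $v$ therefore gives a competitor for $I_{T+2}(f)$, and
\[
I_{T+2}(f)\le I_T(g)+E(v;S),\qquad S:=(T+2)Q_\nu\setminus TQ_\nu .
\]
Since $|v|\le1$ and $|\nabla\chi|\le1$, we have
\[
W(v)\le4|v-u_\nu|^2,\qquad|\nabla v|\le|\nabla f|+|\nabla g|+|f-g| .
\]
By \eqref{e.profile}, it follows that $e(v)\le Ce^{-2\kappa|y\cdot\nu|}$. For $|s|<T/2$, the slice $S\cap\{y\cdot\nu=s\}$ has area $(T+2)^{N-1}-T^{N-1}\le CT^{N-2}$. The rest of $S$ has volume $2(T+2)^{N-1}$, and there $e(v)\le Ce^{-\kappa T}$. Hence
\[
E(v;S)\le CT^{N-2}\int_\RR e^{-2\kappa|s|}\,ds+C(T+2)^{N-1}e^{-\kappa T}\le CT^{N-2},
\]
which proves \eqref{e.glue}. Applying it to $f$ and $g_\nu$ in both orders gives, for $T\ge3$,
\[
I_{T+2}(g_\nu)-CT^{N-2}\le I_T(f)\le I_{T-2}(g_\nu)+CT^{N-2}.
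\]
Divide by $T^{N-1}$ and use \eqref{e.sigma}.
\end{proof}

\end{document}
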